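\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\de}{\partial}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Ellipsoidal symmetry through a divergence identity]{Ellipsoidal symmetry in an overdetermined Monge-Amp\`ere problem through a divergence identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brandolini, Gavitone, Nitsch and Trombetti characterized ellipsoids by means of an overdetermined problem for the equation $\det D^2u=1$. We give a short proof of their theorem. The vector field $(D^2u)^{-1}Du-x$ is divergence free and its Jacobian matrix is similar to a symmetric one; an integration by parts then shows that the field is constant. The argument needs no maximum principle, no Poho\v zaev identity, no curvature flow and no geometric inequality.
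\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the overdetermined problem
\begin{equation}\label{prob}
\begin{cases}
\det D^2u=1 &\text{in } \Omega,\\
u=0 &\text{on } \de\Omega,\\
H_{n-1}|Du|^{n+1}=c &\text{on } \de\Omega.
\end{cases}
\end{equation}
Here $\Omega$ is a bounded convex domain of $\R^n$, $n\ge2$, the function $H_{n-1}$ is the Gaussian curvature of $\de\Omega$, and $c>0$ is a constant. Every point $x_0\in\R^n$ and every matrix $A$ with $\det A=1$ give rise to a solution, namely
\begin{equation}\label{ell}
u(x)=\frac{|A(x-x_0)|^2-c}{2},\qquad \Omega=\{x\in\R^n:\ |A(x-x_0)|^2<c\}.
\end{equation}
The sets in \eqref{ell} are exactly the ellipsoids of measure $\omega_nc^{n/2}$, where $\omega_n$ is the measure of the unit ball. Our purpose is to give an elementary proof of the following result of Brandolini, Gavitone, Nitsch and Trombetti \cite{bgnt}.

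\begin{theorem}\label{main}
Assume that $\Omega\subset\R^n$ is open, bounded and convex, that $\de\Omega$ is of class $C^2$, and that $u\in C^2(\bar\Omega)$ is convex. Then \eqref{prob} holds if and only if $u$ and $\Omega$ are as in \eqref{ell}. In that case $\Omega$ is an ellipsoid of measure $\omega_nc^{n/2}$.
\end{theorem}

The model for statements of this kind is Serrin's theorem \cite{s71}: if $\Delta u=n$ in a smooth bounded domain, and on the boundary $u=0$ and $|Du|$ equals a constant $R$, then the domain is a ball. Serrin argued by moving planes, whereas Weinberger \cite{w71} combined the maximum principle for $|Du|^2-2u$ with the Poho\v zaev identity.

The proof of Theorem \ref{main} in \cite{bgnt}, which is the only one we know in arbitrary dimension, starts from Weinberger's scheme. Its authors introduce the function
\[
\varphi=H_{n-1}|Du|^{n+1}-2u,
\]
where $H_{n-1}$ now refers to the level sets of $u$. A long computation with the second and third derivatives of the determinant shows that $\varphi$ is a subsolution of the linearized equation. The maximum principle and a Poho\v zaev identity then force $\varphi$ to be constant. Finally, the level sets of $u$ are seen to move by affine curvature flow, and they are identified through the equality case of Andrews' entropy estimate \cite{and96}. In the plane the flow can be avoided; see \cite[Remark 3.1]{bgnt} and the earlier work quoted in that paper. Another criterion for level sets to be ellipsoids has recently been obtained in \cite{jmstx} from a monotonicity formula; it relies on the Brunn-Minkowski inequality and on the Blaschke-Deicke theorem.

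We follow a different line of work on Serrin's problem, based on integral identities, which goes back to Payne and Schaefer \cite{ps89} and to Brandolini, Nitsch, Salani and Trombetti \cite{bnst}. The closest precedent is the identity of Magnanini and Poggesi \cite{mp20},
\begin{equation}\label{mp}
\int_\Omega(-u)\,|D^2u-I|^2\,dx=\frac12\int_{\de\Omega}\big(|Du|^2-R^2\big)\langle Du-x,\nu\rangle,
\end{equation}
where $\Delta u=n$ in $\Omega$, $u=0$ on $\de\Omega$, and $\nu$ is the outer unit normal. Their approach is extended to Hessian equations in \cite{gmpp}. These identities single out balls. To detect ellipsoids we replace $Du-x$ by the affinely covariant field
\[
Y=(D^2u)^{-1}Du-x,
\]
and we keep the function $\varphi$ of \cite{bgnt}. The counterpart of \eqref{mp}, in pointwise form, turns out to be
\begin{equation}\label{key}
\dive\big[(\varphi-c)\,Y-u\,(DY)Y\big]=(-u)\tr\big((DY)^2\big).
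\end{equation}
The coefficients $\varphi-c$ and $u$ vanish on $\de\Omega$, while the right-hand side is positive wherever $DY\neq0$. So $Y$ is constant, and this says that $D^2u$ is constant along the rays issuing from the minimum point of $u$.

Section 2 fixes the notation and recalls the interior smoothness of solutions. This standard fact, which is used in \cite{bgnt} as well, is all we need beyond calculus and linear algebra. Section 3 contains the proof, divided into four short claims.

Let us also recall from \cite{bgnt} where the last condition in \eqref{prob} comes from. If $u$ is the convex solution of the Dirichlet problem given by the first two lines of \eqref{prob}, then $\big(\int_\Omega(-u)\,dx\big)^n$ is the best constant in a Hessian Sobolev inequality on $\Omega$. The constancy of $H_{n-1}|Du|^{n+1}$ on $\de\Omega$ means that the first variation of this quantity vanishes under volume preserving deformations. Thus Theorem \ref{main} classifies the smooth critical shapes.

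\section{Notation and preliminaries}

Subscripts on $u$, $\varphi$ and on the components $Y^i$ of a vector field denote partial derivatives, and repeated indices are summed from $1$ to $n$. The Jacobian matrix $DY$ has the entry $Y^i_k=\de Y^i/\de x_k$ in row $i$ and column $k$. We write $(u^{ij})$ for the inverse of $D^2u=(u_{ij})$.

\subsection{Convex solutions}
The following is a special case of the interior regularity of $C^2$ solutions to smooth elliptic equations \cite[Lemma 17.16]{gt}.

\begin{proposition}\label{reg}
If $u\in C^2(\Omega)$ has positive definite Hessian and $\det D^2u=1$ in $\Omega$, then $u\in C^\infty(\Omega)$.
\end{proposition}

Let $\Omega$ and $u$ be as in Theorem \ref{main}, with $\det D^2u=1$ in $\Omega$ and $u=0$ on $\de\Omega$. Then $D^2u$ is positive definite on $\bar\Omega$. Hence $u<0$ in $\Omega$, the function $u$ has a unique minimum point $x_0\in\Omega$, and by convexity
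\begin{equation}\label{star}
\langle Du(x),x-x_0\rangle\ge u(x)-u(x_0)>0\qquad\text{for } x\in\bar\Omega\setminus\{x_0\}.
\end{equation}
In particular $Du$ vanishes only at $x_0$. For $u(x_0)<t<0$ the set $\Omega_t=\{u<t\}$ is therefore compactly contained in $\Omega$ and has smooth boundary $\{u=t\}$, with outer unit normal $\nu=Du/|Du|$.

\subsection{The curvature of the level sets}
On each of these level sets, and also on $\de\Omega$, one has the classical formula
\begin{equation}\label{curv}
H_{n-1}|Du|^{n+1}=u^{ij}u_iu_j.
\end{equation}
To check it at a given point, rotate the axes so that $Du=|Du|e_n$ there. The second fundamental form of the level set is then $|Du|^{-1}(u_{ij})_{i,j<n}$. By Cramer's rule and $\det D^2u=1$, its determinant is $|Du|^{1-n}u^{nn}$. Since $u^{ij}u_iu_j=u^{nn}|Du|^2$, this is \eqref{curv}.

\section{Proof of Theorem \ref{main}}

If $u$ and $\Omega$ are given by \eqref{ell}, then $D^2u=A^TA$ has determinant $1$, and on $\de\Omega$ we have $u=0$ and $u^{ij}u_iu_j=|A(x-x_0)|^2=c$. By \eqref{curv}, $u$ solves \eqref{prob}.

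Conversely, let $u$ solve \eqref{prob}, and place the origin at its minimum point. Set
\[
X=(D^2u)^{-1}Du,\qquad Y=X-x,\qquad \varphi=\langle X,Du\rangle-2u.
\]
These are smooth in $\Omega$ by Proposition \ref{reg}. Moreover $\varphi$ is continuous on the compact set $\bar\Omega$, and by \eqref{curv} it equals $c$ on $\de\Omega=\{u=0\}$. Therefore
\begin{equation}\label{bc}
\varepsilon(t):=\max_{\{u=t\}}|\varphi-c|\longrightarrow0\qquad\text{as } t\to0^-.
\end{equation}

\medskip
\noindent{\bf Claim 1: at every point of $\Omega$,}
\begin{itemize}
\item[(a)] $\dive Y=0$;
\item[(b)] $\tr\big((DY)^2\big)\ge0$, with equality only if $DY=0$;
\item[(c)] $\varphi_k=u_iY^i_k$ for $k=1,\dots,n$.
\end{itemize}

\noindent Differentiate the relation $u_{ij}X^j=u_i$ with respect to $x_k$. As $X^j_k=Y^j_k+\delta^j_k$, the terms $u_{ik}$ cancel and we are left with
\begin{equation}\label{dy}
u_{ij}Y^j_k=-u_{ikj}X^j.
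\end{equation}
Multiplying by $u^{ki}$ and summing gives (a):
\[
\dive Y=-u^{ki}u_{ikj}X^j=-\langle X,D\log\det D^2u\rangle=0.
\]
The right-hand side of \eqref{dy} is symmetric in $i$ and $k$, so $T=D^2u\,DY$ is a symmetric matrix. Thus $DY=(D^2u)^{-1}T$ is similar to the symmetric matrix $B=(D^2u)^{-1/2}\,T\,(D^2u)^{-1/2}$. It follows that $\tr\big((DY)^2\big)=\tr(B^2)$ is the sum of the squares of the entries of $B$, which proves (b). As for (c),
\[
\varphi_k=(Y^i_k+\delta^i_k)\,u_i+X^iu_{ik}-2u_k=u_iY^i_k .
\]

\medskip
\noindent{\bf Claim 2: for every $t\in\R$,}
\begin{equation}\label{div}
\dive\big[(\varphi-c)\,Y+(t-u)\,(DY)Y\big]=(t-u)\tr\big((DY)^2\big)\qquad\text{in }\Omega.
\end{equation}

\noindent By (a) we have $Y^i_i=0$, hence also $Y^i_{ki}=0$. The left-hand side of \eqref{div} therefore equals
\[
\varphi_kY^k-u_iY^i_kY^k+(t-u)\,Y^i_kY^k_i,
\]
and the first two terms cancel by (c).

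\medskip
\noindent{\bf Claim 3: $DY=0$ in $\Omega$.}

\noindent We integrate over $\Omega_t$, with $u(0)<t<0$, so that no third derivative of $u$ is needed on $\de\Omega$. On $\de\Omega_t$ we have $\langle X,\nu\rangle=u^{ij}u_iu_j/|Du|>0$, and $\langle x,\nu\rangle>0$ by \eqref{star}. Hence $|\langle Y,\nu\rangle|\le\langle X+x,\nu\rangle$. Since $\dive(X+x)=2n$ by (a), identity \eqref{div} and the divergence theorem give
\begin{align*}
\int_{\Omega_t}(t-u)\tr\big((DY)^2\big)\,dx&=\int_{\de\Omega_t}(\varphi-c)\langle Y,\nu\rangle\\
&\le\varepsilon(t)\int_{\de\Omega_t}\langle X+x,\nu\rangle=2n\,|\Omega_t|\,\varepsilon(t).
\end{align*}
Let $t\to0^-$. By \eqref{bc}, (b) and monotone convergence,
\[
\int_\Omega(-u)\tr\big((DY)^2\big)\,dx\le0.
\]
As $-u>0$ in $\Omega$ and $DY$ is continuous, the claim follows from (b).

\medskip
\noindent{\bf Claim 4: $u$ and $\Omega$ have the form \eqref{ell}.}

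\noindent The field $Y$ is constant and $Y(0)=0$, so $X=x$. Now \eqref{dy} reads $x_ju_{ikj}=0$. Thus, for each $x\in\Omega$, the matrix $D^2u(sx)$ does not depend on $s\in(0,1]$, and letting $s\to0$ we find $D^2u(x)=D^2u(0)$. The matrix $A=(D^2u(0))^{1/2}$ has determinant $1$, and
\[
u(x)=u(0)+\tfrac12|Ax|^2,\qquad \varphi=|Ax|^2-2u=-2u(0)\qquad\text{in }\Omega.
\]
By \eqref{bc}, $u(0)=-c/2$. Finally, let $E=\{x\in\R^n:|Ax|^2<c\}$. Since $u<0$ in $\Omega$ and $u=0$ on $\de\Omega$, we have $\Omega\subset E$ and $\de\Omega\cap E=\emptyset$. As $E$ is connected, $\Omega=E$, and $|\Omega|=\omega_nc^{n/2}$. \qed

\begin{remark}
The regularity of $\de\Omega$, and that of $u$ up to the boundary, served only to obtain \eqref{bc}. So the same proof yields \eqref{ell} under weaker hypotheses. It is enough that $\Omega$ be a bounded convex open set, that $u\in C^2(\Omega)\cap C(\bar\Omega)$ be a convex solution of $\det D^2u=1$ vanishing on $\de\Omega$, and that $H_{n-1}|Du|^{n+1}$, computed on $\{u=t\}$, tend to $c$ uniformly as $t\to0^-$.
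\end{remark}

\begin{remark}
Although we did not use it, the differential inequality of \cite{bgnt} also follows from Claim 1. By (c) and the symmetry of $T$ we have $D\varphi=TX$, that is, $(D^2u)^{-1}D\varphi=(DY)X$. The rows of the cofactor matrix $(u^{ij})$ are divergence free, so (a) gives
\[
u^{ij}\varphi_{ij}=\dive\big((DY)X\big)=\tr\big(DY(DY+I)\big)=\tr\big((DY)^2\big)\ge0.
\]
In coordinates that diagonalize $D^2u$, this is the sum of squares found at the end of Claim 2 in \cite[Section 3]{bgnt}.
\end{remark}

\end{document}
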